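\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Mirsky's singular value inequalities for arbitrary functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Audenaert showed that Mirsky's inequalities remain true when a non-negative concave function is applied to all singular values. We remove every hypothesis on the function: any $f$ may be used on the left if a modulus of absolute continuity of $f$ is used on the right, and this modulus is best possible. We also show that the inequalities come from a bound on each single singular value of $f(|X|)-Uf(|Y|)V$, with $U,V$ unitary, exactly when $f$ is monotone. For other functions we find the optimal dilation of the index that restores such a bound.
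\end{abstract}

We write $\sigma_1(X)\ge\sigma_2(X)\ge\cdots$ for the singular values of a matrix $X$, and $|X|=(X^*X)^{1/2}$. A \emph{system} is a finite, possibly empty, family $\cS$ of intervals $[a,b]$, $a<b$, with disjoint interiors. Its \emph{length} is the sum of their lengths. For a real function $f$ on $\R_+=[0,\infty)$ and $j=0,1,\ldots,\infty$, put
\[
\Delta_f(\cS)=\sum_{[a,b]\in\cS}|f(b)-f(a)|,\qquad \omega_j(f;t)=\sup_{\cS}\Delta_f(\cS),
\]
where $\cS$ runs over the systems in $\R_+$ with at most $j$ intervals and length at most $t$. Our first result is the following.

\begin{theorem}\label{th:main}
Let $f:\R_+\to\R$ be any function and let $X,Y$ be complex $n\times n$ matrices. If $1\le i_1<\cdots<i_m\le n$, then
\begin{equation}\label{eq:main}
\sum_{k=1}^m|f(\sigma_{i_k}(X))-f(\sigma_{i_k}(Y))|\le\sum_{k=1}^m\omega_{m-k+1}(f;\sigma_k(X-Y)).
\end{equation}
\end{theorem}

If $f$ is non-negative and concave, sliding the intervals to the left shows that $\omega_j(f;t)=f(t)-f(0)$ for all $j\ge1$. In that case (\ref{eq:main}) is Audenaert's generalisation \cite{A} of Mirsky's inequalities \cite{M}. It had been conjectured by Miao (see \cite{AK}), and other proofs for $m=n$ are due to Yue and So \cite{YS} and to Foucart \cite{Fo}. For locally absolutely continuous $f$, every $\omega_j(f;t)$ is at most the supremum of $\int_E|f'|$ over sets $E$ of measure $t$. For example, $f(x)=|x-c|^p$ with $0<p\le1$ gives at most $2^{1-p}t^p$. For such $f$, positive semidefinite $X,Y$ and $m=n$, the weaker form of (\ref{eq:main}) with $\omega_\infty$ on the right can be deduced from the bound of Hundertmark and Simon on the spectral shift function \cite{HS}.

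Our second result replaces the sums by individual singular values. We say that $f$ \emph{crosses the level $y$ at least $p$ times} if there are $x_0<\cdots<x_p$ at which the numbers $f(x_i)-y$ are non-zero and alternate in sign. The monotone functions are those that cross no level more than once.

\begin{theorem}\label{th:term}
Suppose that $f:\R_+\to\R_+$ crosses no level more than $N$ times, $N\ge1$. For all complex $n\times n$ matrices $X,Y$ there are unitary matrices $U,V$ such that
\begin{equation}\label{eq:term}
\sigma_{N(k-1)+1}\bigl(f(|X|)-Uf(|Y|)V\bigr)\le\omega_\infty(f;\sigma_k(X-Y))
\end{equation}
for all $k\ge1$ with $N(k-1)<n$. If $f$ is monotone, they can be chosen so that
\begin{equation}\label{eq:mono}
\sigma_k\bigl(f(|X|)-Uf(|Y|)V\bigr)\le\omega_{n-k+1}(f;\sigma_k(X-Y)),\qquad k=1,\ldots,n.
\end{equation}
\end{theorem}

Audenaert's theorem also follows from (\ref{eq:mono}), by Mirsky's original inequalities for the pair $f(|X|)$, $Uf(|Y|)V$. The closest earlier result is that of Aouichaoui and Lee \cite[Theorem 4.2]{AL}, which gives (\ref{eq:mono}), with $V=U^*$, when $f$ is concave and $X\ge Y\ge0$. The unitaries cannot be omitted, since Lipschitz functions need not be operator Lipschitz (see \cite{AP}).

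Both theorems are optimal in the following sense.

\begin{theorem}\label{th:sharp}
Let $f:\R_+\to\R$ be any function, and let $h:\R_+\to[0,\infty]$ be non-decreasing with $h(0)=0$.
\begin{itemize}
\item[(a)] Fix $m\le n$. Inequality (\ref{eq:main}) always holds with right-hand side $\sum_{k=1}^m h(\sigma_k(X-Y))$ if and only if $h\ge\omega_m(f;\cdot)$.
\item[(b)] Fix $\beta_1\ge\cdots\ge\beta_r>0$. The supremum of $\sum_i|f(\sigma_i(X))-f(\sigma_i(Y))|$, over matrices of all sizes such that the non-zero singular values of $X-Y$ are the $\beta_k$, equals $\sum_k\omega_\infty(f;\beta_k)$.
\item[(c)] None of the indices $m-k+1$ in (\ref{eq:main}) or $n-k+1$ in (\ref{eq:mono}) can be lowered, even within the class of monotone Lipschitz functions.
\item[(d)] Let $f\ge0$ and $n>N$. If for all $n\times n$ matrices $X,Y$ the bounds (\ref{eq:term}) can be achieved with $h$ in place of $\omega_\infty(f;\cdot)$, then $f$ crosses no level more than $N$ times, $h\ge\omega_1(f;\cdot)$, and $Nh\ge\omega_n(f;\cdot)$.
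\end{itemize}
\end{theorem}

Thus for $N=1$ and $n\ge2$ the valid pairs $(f,h)$ are exactly those with $f$ monotone and $h\ge\omega_n(f;\cdot)$. Likewise, for any $n>N$, the bounds
\[
\sigma_{N(k-1)+1}\bigl(f(|X|)-Uf(|Y|)V\bigr)\le L\,\sigma_k(X-Y)
\]
can always be achieved if and only if $f$ is $L$-Lipschitz and crosses no level more than $N$ times. For $N\ge2$ we determine the best non-linear, dimension-free $h$ only up to the factor $N$.

Our main tool is the solution of Horn's problem. It lets us replace $X-Y$ by a positive semidefinite perturbation of a Hermitian matrix. A Littlewood--Richardson tableau then tells us which part of the movement of the eigenvalues is to be charged to which singular value of $X-Y$. For non-monotone functions Theorem \ref{th:term} needs one more idea: a Horn inequality stays valid when its indices are pulled back along an arbitrary map.

Section \ref{sec:horn} recalls Horn's inequalities and proves this pulled-back version, Theorem \ref{th:pull}. Theorems \ref{th:main}, \ref{th:term} and \ref{th:sharp} are proved in Sections \ref{sec:main}, \ref{sec:term} and \ref{sec:sharp}.

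\section{Horn's inequalities and their pulled-back version}\label{sec:horn}

A \emph{triple} of length $n$ consists of non-increasing sequences $\alpha,\beta,\gamma\in\R^n$ with $\beta\ge0$. Inequalities between sequences, and the minimum $\alpha\wedge\gamma$, are meant entrywise. The triple is \emph{feasible} if there are Hermitian matrices $A,B,C$ with eigenvalues $\alpha,\beta,\gamma$ such that $C\le A+B$, and \emph{exact} if one can have $C=A+B$. Both properties survive taking direct sums and adding the same constant to $\alpha$ and $\gamma$. Feasibility also survives increasing $\alpha$ or $\beta$.

Let $[n]=\{1,\ldots,n\}$. For $I=\{i_1<\cdots<i_r\}\subseteq[n]$, let $\alpha_I=(\alpha_{i_1},\ldots,\alpha_{i_r})$ and let $\lambda(I)$ be the partition $(i_r-r,\ldots,i_1-1)$. Three $r$-element subsets $I,J,K$ of $[n]$, with $1\le r\le n$ and elements $i_l,j_l,k_l$, are \emph{admissible} if the Littlewood--Richardson coefficient $c_{\lambda(I)\lambda(J)}^{\lambda(K)}$ is non-zero. In that case
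\begin{equation}\label{eq:adm}
i_l\le k_l\quad(1\le l\le r),\qquad \sum_l(k_l-i_l)=\sum_l(j_l-l).
\end{equation}
For instance, $(I,[r],I)$ is always admissible. We use three known facts.
\begin{itemize}
\item[(H1)] A triple is feasible if and only if $\sum_l\gamma_{k_l}\le\sum_l\alpha_{i_l}+\sum_l\beta_{j_l}$ for all admissible $(I,J,K)$ \cite{F2}. It is exact if and only if, in addition, $\sum\gamma_i=\sum\alpha_i+\sum\beta_i$.
\item[(H2)] A triple with non-negative integer entries is exact if and only if $c_{\alpha\beta}^\gamma\ne0$ \cite{Kl,KT}; see also \cite{F1}.
\item[(H3)] Let $(\cA^i)$, $(\cB^j)$, $(\cC_k)$ be complete flags in $\C^n$, indexed so that $\cA^i$ and $\cB^i$ have codimension $i-1$ and $\cC_k$ has dimension $k$. If $(I,J,K)$ is admissible, some $r$-dimensional subspace $W$ satisfies, for all $l$,
\begin{equation}\label{eq:schubert}
\dim(W\cap\cA^{i_l})>r-l,\quad\dim(W\cap\cB^{j_l})>r-l,\quad\dim(W\cap\cC_{k_l})\ge l.
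\end{equation}
This is classical Schubert calculus; see \cite{F1}.
\end{itemize}
Conditions (\ref{eq:schubert}) say that $W$ has three bases whose $l$-th vectors lie in $\cA^{i_l}$, $\cB^{j_l}$ and $\cC_{k_l}$, respectively.

The \emph{eigenflags} of $A,B,C$ are defined from orthonormal eigenbases, ordered by non-increasing eigenvalue. Here $\cC_k$ is spanned by the first $k$ eigenvectors of $C$, while $\cA^i$ and $\cB^i$ are spanned by the eigenvectors of $A$ and $B$ from the $i$-th onwards. We write $C_W$ for the compression of $C$ to $W$. If $W$ has a basis with $l$-th vector in $\cC_{v_l}$, then Gram--Schmidt, in order of increasing $v_l$, gives an orthonormal basis with the same property. This proves the first of the Hersch--Zwahlen bounds
\begin{equation}\label{eq:HZ}
\tr C_W\ge\sum_l\gamma_{v_l},\qquad\tr A_W\le\sum_l\alpha_{u_l},\qquad\tr B_W\le\sum_l\beta_{j_l}.
\end{equation}
The other two hold in the same way if $W$ has a basis with $l$-th vector in $\cA^{u_l}$, respectively $\cB^{j_l}$. In each case equality forces the orthonormal basis to consist of eigenvectors with the listed eigenvalues.

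The next theorem collects the consequences that we need. Part (i) is standard. Part (ii) is due to Buch in the integer case (see \cite{F2}) and is essentially \cite[Lemma 4.1]{AL} in general. We include a proof by the splitting argument of \cite{F2,BLT}.

\begin{theorem}\label{th:tools}
Let $(\alpha,\beta,\gamma)$ be a feasible triple of length $n$.
\begin{itemize}
\item[(i)] If $(I,J,K)$ is admissible, then $(\alpha_I,\beta_J,\gamma_K)$ is feasible.
\item[(ii)] There is $\beta'\le\beta$ such that $(\alpha\wedge\gamma,\beta',\gamma)$ is an exact triple. If $\alpha,\beta,\gamma$ have integer entries, $\beta'$ can be chosen with integer entries.
\item[(iii)] The intervals $[\alpha_i,\gamma_i]$ with $\alpha_i<\gamma_i$ can be cut into pieces, and the pieces distributed over systems $\cS_1,\ldots,\cS_n$, so that $\cS_k$ has at most $n-k+1$ intervals and length at most $\beta_k$.
\item[(iv)] Suppose that all entries are integers between $0$ and $M$, and put $\alpha^*_x=\#\{i:\alpha_i\ge x\}$ for $x\in[M]$, and similarly for $\beta,\gamma$. Then $(\alpha^*,\beta^*,\gamma^*)$ is a feasible triple of length $M$.
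\end{itemize}
\end{theorem}

\noindent\textit{Proof.}
(i) Take $C\le A+B$ and apply (H3) to the eigenflags. By the minimax principle, the eigenvalues of $A_W$ and $B_W$ are at most $\alpha_I$ and $\beta_J$, and those of $C_W$ are at least $\gamma_K$. Raising the former and lowering the latter preserves $C_W\le A_W+B_W$.

(ii) Let $P=\{i:\alpha_i<\gamma_i\}$ have $p$ elements. If $p=0$, take $\beta'=0$. Otherwise $(\alpha_P,\beta_{[p]},\gamma_P)$ is feasible by (i), and its direct sum with the triples $(\gamma_i,0,\gamma_i)$, $i\notin P$, shows that $(\alpha\wedge\gamma,\beta,\gamma)$ is feasible. So we may assume $\alpha\le\gamma$. We use induction on $n$.

Among the $\beta'\le\beta$ for which $(\alpha,\beta',\gamma)$ is a feasible triple, choose one with least sum, allowing only integer entries in the integer case. If $\beta'=0$, then $\gamma=\alpha$ and we are done. Otherwise some inequality in (H1), say for $(I,J,K)$, is an equality, for if not we could lower the last positive entry of $\beta'$. Take $C\le A+B$ realising $(\alpha,\beta',\gamma)$, and $W$ as in (i). Then $C_W=A_W+B_W$, and all three bounds (\ref{eq:HZ}), with $u_l=i_l$ and $v_l=k_l$, are equalities. Hence $W$ reduces $A$, $B$ and $C$.

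If $W=\C^n$ we are done. If not, the restrictions to $W^\perp$ show that $(\alpha_{I^c},\beta'_{J^c},\gamma_{K^c})$ is feasible. By (\ref{eq:adm}), the $l$-th element of $I^c$ is at least the $l$-th element of $K^c$, so $\alpha_{I^c}\le\gamma_{K^c}$. Apply the induction hypothesis to this triple and take the direct sum with $A_W,B_W,C_W$.

(iii) By (ii) and a shift, we may assume that the triple is exact and non-negative. We claim that there are numbers $x_i^k$, for $i\in[n]$ and $0\le k\le n$, with
\begin{gather*}
\alpha_i=x_i^0\le x_i^1\le\cdots\le x_i^i=\cdots=x_i^n=\gamma_i,\\
x_{i+1}^k\le x_i^{k-1}\quad(i<n),\qquad\sum_i(x_i^k-x_i^{k-1})=\beta_k\qquad(1\le k\le n).
\end{gather*}
For integer entries, (H2) and the Littlewood--Richardson rule give a semistandard filling of the skew diagram $\gamma/\alpha$ in which the letter $k$ occurs $\beta_k$ times, and never above row $k$. Let $x_i^k$ be $\alpha_i$ plus the number of letters $\le k$ in row $i$. The rational case follows by scaling. By (H1), the non-negative exact triples form a rational polyhedral cone, so the general case follows by density and compactness. Now let $\cS_k$ consist of the non-degenerate intervals among $[x_i^{k-1},x_i^k]$, $k\le i\le n$.

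(iv) Littlewood--Richardson coefficients do not change when all three partitions are conjugated. By (ii) and (H2), the triple $((\alpha\wedge\gamma)^*,(\beta')^*,\gamma^*)$ is therefore exact. Finally, $(\alpha\wedge\gamma)^*\le\alpha^*$ and $(\beta')^*\le\beta^*$.
\qed

\medskip

A Horn inequality has one term $\gamma_{k_l}-\alpha_{i_l}$ for each range of indices $\{i_l,\ldots,k_l\}$. We now show that these ranges may be replaced by any others that cover them under a common map. The map need not be monotone, injective or everywhere defined.

\begin{theorem}\label{th:pull}
Let $(\alpha,\beta,\gamma)$ be a feasible triple of length $M$, and let $I,J,K\subseteq[M]$ be admissible sets of size $r$. Let $\pi$ be a map from a subset of $[M]$ to $\Z$, and let $Q\subseteq[r]$. Suppose that for each $l\in Q$ we are given $u_l\le v_l$ in $[M]$ with
\[
\pi(\{u_l,\ldots,v_l\})\supseteq\{i_l,\ldots,k_l\}.
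\]
Then
\begin{equation}\label{eq:pull}
\sum_{l\in Q}(\gamma_{v_l}-\alpha_{u_l})\le\sum_{l=1}^r\beta_{j_l}.
\end{equation}
\end{theorem}

\noindent\textit{Proof.}
Append $M$ copies of $\min(\alpha_M,\gamma_M)$ to $\alpha$ and to $\gamma$, and $M$ zeros to $\beta$. The triple stays feasible. Put $\pi(M+x)=x$ for $x\in[M]$, and $u_l=M+i_l$, $v_l=M+k_l$ for $l\notin Q$. These indices contribute zero to the left-hand side of (\ref{eq:pull}). So we may take $Q=[r]$, the triple now having length $2M$.

Given subspaces $E_1,\ldots,E_r$ of a complex vector space and linear functionals $\phi=(\phi_1,\ldots,\phi_M)$ on that space, consider the equations
\begin{equation}\label{eq:system}
\phi_p(z_l)=0\quad(l\in[r],\ p<j_l),\qquad\text{where } z_l=\sum_{s=1}^rT_{ls}w_s.
\end{equation}
The unknowns are linearly independent vectors $w_s\in E_s$ and an invertible $r\times r$ matrix $T$. Call a solution \emph{regular} if the derivative of $(\phi_p(z_l))_{p<j_l}$ with respect to $(w,T)$ is surjective there.

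\smallskip
\noindent\textit{Step 1. For $E_l=\spn(e_{i_l},\ldots,e_{k_l})\subseteq\C^M$, some $\phi^0$ admits a regular solution.}

Put $\cC_k=\spn(e_1,\ldots,e_k)$ and $\cA^i=\spn(e_i,\ldots,e_M)$. The $r$-dimensional subspaces satisfying the first and third conditions in (\ref{eq:schubert}) form a Richardson variety $R$. It is irreducible, of dimension $\sum(k_l-i_l)$ \cite{R,B}. Let $R^0$ be the Zariski open subset on which
\[
W\cap\cC_{k_l}\cap\cA^{i_{l+1}}=0\qquad(1\le l<r).
\]
It is not empty, as it contains the span of the vectors $e_{i_l}+e_{k_l}$. If $W\in R^0$, counting dimensions gives non-zero vectors $w_l\in W\cap\cC_{k_l}\cap\cA^{i_l}\subseteq E_l$. They form a basis of $W$, because $\cC_{k_l}$ contains $w_1,\ldots,w_l$ but not $w_{l+1}$.

For linearly independent $\phi_p$, put $\cB^j=\bigcap_{p<j}\ker\phi_p$. The second condition in (\ref{eq:schubert}) defines a Schubert variety of codimension $\sum(j_l-l)$, which equals $\dim R$ by (\ref{eq:adm}). By (H3) it meets $R$. By Kleiman's theorem \cite{K}, a generic translate of a subvariety of codimension $d$ in a Grassmannian misses a given subvariety of dimension less than $d$. So for generic $\phi$ our Schubert variety misses $R\setminus R^0$, and therefore meets $R^0$. A common point has a basis $w_l\in E_l$ and a basis $z_l\in\cB^{j_l}$. Thus (\ref{eq:system}) is solvable for almost every $\phi$.

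Since the $z_l$ are linearly independent, the map $(\phi,w,T)\mapsto(\phi_p(z_l))_{p<j_l}$ is a submersion, already in the variable $\phi$. By the parametric form of Sard's theorem, for almost every $\phi$ all solutions are regular. This gives $\phi^0$.

\smallskip
\noindent\textit{Step 2. For any basis $e'_1,\ldots,e'_{2M}$ of $\C^{2M}$, there are subspaces $E'_l\subseteq\spn(e'_{u_l},\ldots,e'_{v_l})$ for which (\ref{eq:system}) is solvable for a dense set of $\phi$.}

Define $\Pi:\C^{2M}\to\C^M$ by $\Pi e'_x=e_{\pi(x)}$ if $\pi(x)$ is defined and lies in $[M]$, and $\Pi e'_x=0$ otherwise. By hypothesis we can choose $E'_l\subseteq\spn(e'_{u_l},\ldots,e'_{v_l})$ that $\Pi$ maps isomorphically onto $E_l$. These isomorphisms identify the equations for $(E'_l)$ and $\phi^0\circ\Pi$ with those for $(E_l)$ and $\phi^0$, and lifts of independent vectors are independent. So $\phi^0\circ\Pi$ admits a regular solution. By the implicit function theorem, every nearby $\phi$ admits a solution. The set of $\phi$ admitting a solution is constructible, by Chevalley's theorem. Since it has an interior point, it contains a non-empty Zariski open set, and so it is dense.

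\smallskip
\noindent\textit{Step 3. Conclusion.}

Let $C\le A+B$ realise the triple on $\C^{2M}$, and let the flags now be the eigenflags. After conjugating $A$ by a unitary close to the identity, we have $\cC_x\cap\cA^{x+1}=0$ for all $x<2M$. Then there is a basis with $e'_x\in\cC_x\cap\cA^x$, and the subspaces of Step 2 satisfy $E'_l\subseteq\cC_{v_l}\cap\cA^{u_l}$.

By Step 2, (\ref{eq:system}) is solvable for some $\phi_p=\langle\,\cdot\,,q_p\rangle$ with $q_1,\ldots,q_M$ as close as we like to the first $M$ eigenvectors of $B$. Orthonormalising the $q_p$, we see that after conjugating $B$ by a unitary close to the identity, the solution has $z_l\in\cB^{j_l}$.

Given $\varepsilon>0$, we can make both perturbations so small that $C\le A+B+\varepsilon\mathbf 1$. Compress this inequality to $W=\spn(w_l)=\spn(z_l)$ and take traces. By (\ref{eq:HZ}),
\[
\sum_l\gamma_{v_l}\le\sum_l\alpha_{u_l}+\sum_l\beta_{j_l}+r\varepsilon.
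\]
Letting $\varepsilon\to0$ proves (\ref{eq:pull}).
\qed

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Some singular values increase as we pass from $Y$ to $X$, and others decrease. The following theorem attaches signs to them so that all of them increase. Its proof is given at the end of the section.

\begin{theorem}\label{th:signs}
Let $X,Y$ be $n\times n$ matrices, let $1\le i_1<\cdots<i_m\le n$, and put $\beta_k=\sigma_k(X-Y)$ for $k\in[m]$. There is a feasible triple $(\alpha,\beta,\gamma)$ of length $m$, with $\alpha\le\gamma$, such that
\begin{itemize}
\item the pairs $(|\alpha_l|,|\gamma_l|)$ are the pairs $(\sigma_{i_k}(Y),\sigma_{i_k}(X))$ in some order;
\item the map $x\mapsto|x|$ is injective on the union of the open intervals $(\alpha_l,\gamma_l)$.
\end{itemize}
\end{theorem}

Suppose that every member of a system $\cS$ lies in one of the intervals $[\alpha_l,\gamma_l]$. By the second property, the images of the members under $x\mapsto|x|$ form a system $\cS^+$ in $\R_+$, with the same number of intervals and the same length.

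To deduce Theorem \ref{th:main}, cut the intervals $[\alpha_l,\gamma_l]$ as in Theorem \ref{th:tools}(iii). The triangle inequality, applied along the pieces of each interval, gives
\[
\sum_{l=1}^m\bigl|f(|\gamma_l|)-f(|\alpha_l|)\bigr|\le\sum_{k=1}^m\Delta_f(\cS_k^+)\le\sum_{k=1}^m\omega_{m-k+1}(f;\beta_k).
\]
This is (\ref{eq:main}).
\qed

\bigskip

\noindent\textit{Proof of Theorem \ref{th:signs}.}
Write $x_i=\sigma_i(X)$ and $y_i=\sigma_i(Y)$. As in \cite{A}, we pass to the Wielandt matrices
\[
\widehat X=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad\widehat Y=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}.
\]
The eigenvalues of $\widehat X$ in positions $i$ and $2n+1-i$ are $x_i$ and $-x_i$, and similarly for $\widehat Y$. The positive part $B$ of $\widehat X-\widehat Y$ has as eigenvalues the singular values of $X-Y$, followed by $n$ zeros. Moreover $\widehat X\le\widehat Y+B$.

For each $i\in\{i_1,\ldots,i_m\}$, select position $i$ if $y_i\le x_i$, and position $2n+1-i$ otherwise. Let $P$ be the set of selected positions. Theorem \ref{th:tools}(i), applied to $(P,[m],P)$, gives a feasible triple whose intervals $[\alpha_l,\gamma_l]$ are the $[y_i,x_i]$ in the first case and the $[-y_i,-x_i]$ in the second.

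If injectivity failed, there would be $t$, $i$ and $j$ with $y_i<t<x_i$ and $x_j<t<y_j$. But $x_j<x_i$ forces $j>i$, while $y_i<y_j$ forces $j<i$.
\qed

\section{Proof of Theorem \ref{th:term}}\label{sec:term}

We factor $f$ into a non-decreasing function followed by a $1$-Lipschitz one. The two factors are treated by the next two theorems, in which $X,Y,X',Y'$ are all $n\times n$ matrices.

\begin{theorem}\label{th:stretch}
Let $F:\R_+\to\R_+$ be non-decreasing with $F(0)=0$. For all $X,Y$ there are $X',Y'$ with singular values $F(\sigma_i(X))$ and $F(\sigma_i(Y))$ such that
\[
\sigma_k(X'-Y')\le\omega_{n-k+1}(F;\sigma_k(X-Y)),\qquad k\in[n].
\]
\end{theorem}

\begin{theorem}\label{th:fold}
Let $g:\R_+\to\R_+$ be $1$-Lipschitz and cross no level more than $N$ times. For all $X,Y$ there are $X',Y'$ with singular values $g(\sigma_i(X))$ and $g(\sigma_i(Y))$, up to order, such that
\[
\sigma_j(X'-Y')\le\sigma_{\lceil j/N\rceil}(X-Y),\qquad j\in[n].
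\]
\end{theorem}

We first deduce Theorem \ref{th:term}. Let $\Sigma$ be the set of singular values of $X$ and $Y$, and let $c=\max_\Sigma f$. Replacing $f$ by $\min(f,c)$ changes nothing on $\Sigma$, preserves monotonicity, and increases neither the moduli nor the number of crossings. So assume $0\le f\le c$.

Let $F(x)$ be the total variation of $f$ on $[0,x]$. For $x_0<\cdots<x_p$, all but finitely many levels lie between $f(x_{i-1})$ and $f(x_i)$ for at most $N$ values of $i$. Integrating over the levels gives $F\le Nc$, so $F$ is finite. Subdividing the intervals of a system shows that $\omega_j(F;t)\le\omega_\infty(f;t)$. If $f$ is monotone, then $F=|f-f(0)|$ and $\omega_j(F;t)=\omega_j(f;t)$.

Since $|f(x)-f(x')|\le|F(x)-F(x')|$, the rule $g(F(x))=f(x)$ defines a $1$-Lipschitz function on the finite set $F(\Sigma)$. Extend it to $\R_+$, affinely between consecutive points and as a constant outside them. Every maximal interval on which $g-y$ has a fixed non-zero sign contains a point of $F(\Sigma)$. Hence $g$, like $f$, crosses no level more than $N$ times.

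Apply Theorem \ref{th:stretch} to $X,Y$, and Theorem \ref{th:fold} to the resulting pair. We obtain matrices with the same singular values as $f(|X|)$ and $f(|Y|)$, whose difference obeys the bounds in (\ref{eq:term}). If $f$ is monotone we take $N=1$ and get the bounds in (\ref{eq:mono}). By the singular value decomposition, this difference has the same singular values as $f(|X|)-Uf(|Y|)V$ for suitable unitaries $U,V$.
\qed

\bigskip

\noindent\textit{Proof of Theorem \ref{th:stretch}.}
We verify each Horn inequality by passing to a compression, a device used systematically by Zhou \cite{Z}. Extend $F$ to an odd function on $\R$, and take $(\alpha,\beta,\gamma)$ from Theorem \ref{th:signs} with $m=n$. We may assume that $F$ is constant beyond the largest singular value of $X$ and $Y$. Then the numbers $b_k=\omega_{n-k+1}(F;\beta_k)$ are finite and non-increasing. We claim that $(F(\alpha),b,F(\gamma))$ is feasible.

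Let $(I,J,K)$ be admissible, of size $r$. By Theorem \ref{th:tools}(i) and (iii), the intervals $[\alpha_{i_l},\gamma_{k_l}]$ with $\alpha_{i_l}<\gamma_{k_l}$ can be cut up into systems $\cS_1,\ldots,\cS_r$, where $\cS_l$ has at most $r-l+1$ intervals and length at most $\beta_{j_l}$. Since $i_l\le k_l$, we have $[\alpha_{i_l},\gamma_{k_l}]\subseteq[\alpha_{i_l},\gamma_{i_l}]$, so the $\cS_l^+$ are systems in $\R_+$. The remaining indices $l$ have $F(\gamma_{k_l})\le F(\alpha_{i_l})$. Therefore
\[
\sum_{l=1}^r\bigl(F(\gamma_{k_l})-F(\alpha_{i_l})\bigr)\le\sum_{l=1}^r\Delta_F(\cS_l^+)\le\sum_{l=1}^r\omega_{r-l+1}(F;\beta_{j_l})\le\sum_{l=1}^rb_{j_l},
\]
where the last step uses $r-l\le n-j_l$. The claim follows from (H1).

As $F(\alpha)\le F(\gamma)$, Theorem \ref{th:tools}(ii) gives Hermitian matrices $Y'\le X'$ with eigenvalues $F(\alpha)$ and $F(\gamma)$ such that the eigenvalues of $X'-Y'$ are at most $b$. These matrices have the required singular values.
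\qed

\bigskip

\noindent\textit{Proof of Theorem \ref{th:fold}.}
We first reduce to integer data. For a positive integer $d$, let $X_d$ and $Y_d$ be obtained from $dX$ and $dY$ by rounding the singular values down to integers. Put
\[
\beta_k=\lceil d\,\sigma_k(X-Y)\rceil+2\ge\sigma_k(X_d-Y_d),\qquad G(x)=\lfloor d\,g(|x|/d)\rfloor\quad(x\in\Z).
\]
It is enough to find $X'_d,Y'_d$ with singular values $G(\sigma_i(X_d))$ and $G(\sigma_i(Y_d))$ such that
\begin{equation}\label{eq:integer}
\sigma_j(X'_d-Y'_d)\le\beta_{\lceil j/N\rceil},\qquad j\in[n].
\end{equation}
Indeed, any limit point of $(X'_d/d,Y'_d/d)$ as $d\to\infty$ is then as required.

The function $G$ is even and non-negative, and $|G(x)-G(x-1)|\le1$. On the non-negative integers it makes at most $N$ steps between two given values $y-1$ and $y$, since otherwise $g$ would cross a level slightly below $y/d$ more than $N$ times. By evenness, on all of $\Z$ it makes at most $N$ upward steps and at most $N$ downward steps between these values.

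Theorem \ref{th:signs}, applied to $X_d,Y_d$ with $m=n$, gives integer sequences $\alpha\le\gamma$ such that $(\alpha,\beta,\gamma)$ is feasible. Let $D$ be an integer exceeding all of $|\alpha_p|$, $|\gamma_p|$, $G(\alpha_p)$, $G(\gamma_p)$ and $\beta_p$, and put $M=2D$. Replace $\alpha,\gamma$ by $\alpha+D,\gamma+D$, and define
\[
G_\pm(x)=D\pm G(x-D).
\]
For each $p\in[n]$ choose $H_p\in\{G_+,G_-\}$ with $H_p(\alpha_p)\le H_p(\gamma_p)$. Let $\tilde\alpha$ and $\tilde\gamma$ be the non-increasing rearrangements of $(H_p(\alpha_p))_p$ and $(H_p(\gamma_p))_p$. Then $\tilde\alpha\le\tilde\gamma$, and all five sequences have entries between $0$ and $M$. We shall prove that
\begin{equation}\label{eq:claim}
(\tilde\alpha^*,N\beta^*,\tilde\gamma^*)\text{ is a feasible triple of length }M.
\end{equation}

For $x\in[M]$, put $\pi(x)=y$ if one of $G_+,G_-$ takes the values $y-1$ and $y$ at $x-1$ and $x$, in this order. As $G_++G_-$ is constant, at most one of the two rises at $x$. So $\pi$ is a well-defined map on a subset of $[M]$. The function that rises to $y$ must be $G_+$ if $y>D$, and $G_-$ if $y\le D$. By our count of the steps of $G$, each $y$ has at most $N$ preimages under $\pi$.

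For integers $i\le k$, call a pair $u\le v$ in $[M]$ a \emph{passage} from $i$ to $k$ if, for one of the functions $H\in\{G_+,G_-\}$,
\[
H(u-1)=i-1,\qquad i\le H(x)<k\quad(u\le x<v),\qquad H(v)=k.
\]
Then $\pi(u)=i$ and $\pi(\{u,\ldots,v\})\supseteq\{i,\ldots,k\}$. Moreover, $u$ determines $H$ and $v$. So there are at most $N$ passages from $i$ to $k$.

Suppose that $H_p(\alpha_p)<i$ and $H_p(\gamma_p)\ge k$. Let $v$ be the first integer after $\alpha_p$ at which $H_p\ge k$, and let $u-1$ be the last integer before $v$ at which $H_p<i$. Then $(u,v)$ is a passage with $\alpha_p<u$ and $v\le\gamma_p$. Hence, summing over the passages from $i$ to $k$,
\begin{align}
\tilde\gamma^*_k-\tilde\alpha^*_i&\le\#\{p:H_p(\alpha_p)<i,\ H_p(\gamma_p)\ge k\}\nonumber\\
&\le\sum_{(u,v)}\#\{p:\alpha_p<u,\ \gamma_p\ge v\}=\sum_{(u,v)}\max(\gamma^*_v-\alpha^*_u,0).\label{eq:count}
\end{align}
The equality holds because $\alpha$ and $\gamma$ are both non-increasing.

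Now let $I,J,K\subseteq[M]$ be admissible, of size $r$. For each $l$, list the passages from $i_l$ to $k_l$ that give a positive term in (\ref{eq:count}) as $(u_l^1,v_l^1),(u_l^2,v_l^2),\ldots$. For $s\in[N]$, let $Q_s$ be the set of $l$ whose list has an $s$-th entry. The triple $(\alpha^*,\beta^*,\gamma^*)$ is feasible by Theorem \ref{th:tools}(iv). Applying Theorem \ref{th:pull} to it once for each $s$, we get
\[
\sum_{l=1}^r(\tilde\gamma^*_{k_l}-\tilde\alpha^*_{i_l})\le\sum_{s=1}^N\sum_{l\in Q_s}\bigl(\gamma^*_{v_l^s}-\alpha^*_{u_l^s}\bigr)\le N\sum_{l=1}^r\beta^*_{j_l}.
\]
By (H1), this proves (\ref{eq:claim}).

The entries of the triple (\ref{eq:claim}) are at most $Nn$. Conjugating again, by Theorem \ref{th:tools}(iv), gives a feasible triple of length $Nn$. It consists of $\tilde\alpha$ and $\tilde\gamma$, padded with zeros, and the sequence $(\beta_{\lceil j/N\rceil})_j$. By Theorem \ref{th:tools}(i) we may keep only the first $n$ entries of each. Theorem \ref{th:tools}(ii) then gives Hermitian $n\times n$ matrices $A\le C$ with eigenvalues $\tilde\alpha$ and $\tilde\gamma$ and with $\sigma_j(C-A)\le\beta_{\lceil j/N\rceil}$. The matrices $X'_d=C-D\mathbf 1$ and $Y'_d=A-D\mathbf 1$ have the required singular values and satisfy (\ref{eq:integer}).
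\qed

\section{Proof of Theorem \ref{th:sharp}}\label{sec:sharp}

The examples are built from one construction. Let $\cS$ be a system of $j\ge1$ intervals in $\R_+$, of length $t$. In each interval assign one endpoint to $X$ and the other to $Y$. Reflect in the origin those intervals whose left endpoint was assigned to $X$. The left and right endpoints of the resulting system interlace. By the converse of the interlacing theorem \cite[Section 4.3]{HJ}, they are the eigenvalues of Hermitian $j\times j$ matrices $Y$ and $X$, respectively, with $X-Y$ positive semidefinite of rank one. So $X$ and $Y$ have the assigned singular values, and the only non-zero singular value of $X-Y$ is its trace $t$.

We call $(X,Y)$ a \emph{model} of $\cS$, and the \emph{standard} model if $X$ receives all right endpoints. Models are padded with zero rows and columns when a larger size is needed.

(a) Sufficiency follows from Theorem \ref{th:main}. Conversely, let $\cS$ have at most $m$ intervals and length at most $t$. The assumed inequality for its standard model, with $i_k=k$, gives $\Delta_f(\cS)\le h(t)$.

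(b) The upper bound follows from Theorem \ref{th:main}. For each $k$ take a system $\cS_k$ of length at most $\beta_k$. Add a distant interval, if necessary, to make its length exactly $\beta_k$. Then subdivide the intervals of all the systems at all their endpoints. Neither operation decreases $\Delta_f(\cS_k)$. Let $(X,Y)$ be the direct sum of the standard models. Any two of the intervals now coincide or have disjoint interiors, so $\sigma_i(Y)$ and $\sigma_i(X)$ are always the two endpoints of one interval. Hence $\sum_i|f(\sigma_i(X))-f(\sigma_i(Y))|=\sum_k\Delta_f(\cS_k)$. Take the supremum over the systems.

(c) Let $m=n$, fix $k$, and put $j=n-k+1$ and $c=j(j+1)$. Let $\cS$ consist of the $j$ unit intervals with left endpoints $0,\,j+1,\ldots,(j-1)(j+1)$. Let $f(x)$ be the measure of the part of $[0,x]$ that they cover. All moduli of $f$ are at most $j$. Also $\omega_{j-1}(f;j)\le j-1$, because $f$ grows by at most $1$ on an interval of length $j$.

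Let $(X_0,Y_0)$ be the standard model of $\cS$, and put $X=c\mathbf 1_{k-1}\oplus X_0$ and $Y=0_{k-1}\oplus Y_0$. The singular values of $X-Y$ are $c$ (repeated $k-1$ times), then $j$, then zeros. Moreover,
\[
\tr f(|X|)-\tr f(|Y|)=kj.
\]
This number is a lower bound for the left-hand side of (\ref{eq:main}), and for the trace norm of every $f(|X|)-Uf(|Y|)V$. If the $k$-th index were lowered, the moduli on the right of (\ref{eq:main}) or (\ref{eq:mono}) would add up to at most $kj-1$.

(d) For a model, $\sigma_2(X-Y)=0$. So the unitaries provided by the hypothesis make $Z=f(|X|)-Uf(|Y|)V$ a matrix of rank at most $N$.

Suppose that $f-y$ is non-zero and alternates in sign at $x_0<\cdots<x_{N+1}$. Take the model of the $N+1$ intervals $[x_{i-1},x_i]$ in which $X$ receives the endpoints where $f>y$. Then $f(|X|)$ has $N+1$ more singular values above $y$ than $f(|Y|)$ has. By Weyl's inequalities $Z$ has rank at least $N+1$, a contradiction.

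Next let $\cS$ have at most $n$ intervals and length at most $t$. Take a model in which $X$ receives, from each interval, an endpoint with the larger value of $f$. Then
\[
\Delta_f(\cS)=\tr f(|X|)-\tr f(|Y|)\le\tr|Z|\le N\sigma_1(Z)\le Nh(t),
\]
so $Nh\ge\omega_n(f;\cdot)$. Finally, $X=b\mathbf 1$ and $Y=a\mathbf 1$ give $|f(b)-f(a)|\le\sigma_1(Z)\le h(|b-a|)$, so $h\ge\omega_1(f;\cdot)$.
\qed

\end{document}
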